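\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{statement}[proposition]{Statement}
\newtheorem{lem}{Lemma}[proposition]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}

\title{Symbol length over iterated Laurent series fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s_d(n)$ be the largest symbol length of a quadratic form of dimension at most $n$ in $I^d$ over a field
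$\mathbb{C}((t_1))\cdots((t_m))$. Huang, Ofek and Reichstein asked how fast this function grows.
We prove that the growth is superlinear for every $d\geq 3$, and that $s_3(n)$ lies between constant multiples of $n^{4/3}$ and $n^{3/2}$.
In particular, in degree three the symbol length grows more slowly than the Pfister number.
We also improve the known upper bounds in all higher degrees.
As an application, an alternating $3$-tensor of rank at most $r$ over $\ff_2$ may need on the order of $r^{4/3}$
decomposable alternating summands.
\end{abstract}

\section{Introduction}

Pfister forms are the building blocks of the Witt ring of a field. The $d$-fold ones generate the power $I^d$ of the fundamental ideal,
and their classes in $I^d/I^{d+1}$ are the symbols of Galois cohomology \cite{OVV}.
This gives two measures of the complexity of a form $q\in I^d$. Its {\it Pfister number} is the least number of $d$-fold Pfister forms
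needed to express $q$ in the Witt ring. Its {\it symbol length} is the least number needed to express it modulo $I^{d+1}$.
One would like to know how large these can be in terms of the dimension of $q$.
Over arbitrary fields, Pfister numbers in $I^3$ grow at least exponentially, by a theorem of P.Brosnan, Z.Reichstein and A.Vistoli \cite{BRV}.

R.Parimala, V.Suresh and J.-P.Tignol \cite{PST} studied the problem over the fields $K_m=\mathbb{C}((t_1))\cdots((t_m))$,
whose Witt rings are group algebras. Here $m$ is arbitrary, and only the dimension $n$ of the form is bounded.
They found that the growth is linear for $d\leq 2$. For $d=3$, M.Raczek \cite{Ra} proved a quadratic upper bound,
and N.Lorenz \cite{Lo} extended it to the bound $O(n^{d-1})$ for all $d$.
Recently, N.Huang, D.Ofek and Z.Reichstein \cite{HOR} translated the subject into the language of Reed--Muller codes.
They asked for the rate of growth of both invariants \cite[Sect.~5]{HOR}, and showed by a counting argument that for $d\geq 3$
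the Pfister numbers reach the order $n^2/\log n$.
For the maximal symbol length $s_d(n)$, the available upper bounds were those for Pfister numbers.
The only lower bound, to my knowledge, was the linear one given by a sum of symbols in separate variables.

We show in Theorem \ref{main} that, for large $n$,
$$
\tfrac{1}{41}\,n^{4/3}\;\leq\; s_3(n)\;\leq\;\tfrac{1}{\sqrt2}\,n^{3/2}.
$$
So the symbol length in degree three grows neither linearly, as it does in degree two, nor as fast as the Pfister number.
A lower bound of order $n^{4/3}$ follows for all $d\geq 3$. The exponent $d-1$ in the upper bound drops to $7/3$ for $d=4$,
and to $\lfloor d/2\rfloor+1$ for $d\geq 5$. We do not determine the exact exponent, even for $d=3$; see Question \ref{exponent}.

The main point is the lower bound. The class of $q$ in $I^3/I^4$ is an alternating $3$-tensor over $\ff_2$,
and the symbol length is the number of decomposable alternating tensors needed to write it.
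The two obvious approaches both stop at a linear bound. One cannot go through the ordinary tensor rank, because it is at most $n$.
And one cannot simply count expressions: there are $2^{O(n^2)}$ forms to account for, while a single symbol already carries
on the order of $n$ bits.

Instead, we show that almost all of the information in an expression is redundant.
We take the forms attached to self-dual binary codes. An expression with $s$ symbols lifts the code to a totally isotropic subspace
of one fixed trilinear form in $N=n+3s$ variables. A general choice of $O(\sqrt N)$ vectors in this subspace already determines
the code up to codimension $O(\sqrt N)$. This step uses characteristic two, where the diagonal of a symmetric matrix controls its rank.
Hence only $2^{O(N^{3/2})}$ codes have such an expression.
Recording a small part of an object which confines the whole is the principle of the container method \cite{KW}, \cite{BMS}, \cite{ST}.
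Small subspaces accounting for all products appear in Sims' enumeration of $p$-groups \cite{Si}.
The upper bounds combine a division of the variables into blocks with the standard decomposition of a complete hypergraph
into complete multipartite ones, as in \cite{Al}.

Section \ref{sec-moments} reduces the problem to multilinear algebra.
The main theorem and its consequences are stated and proved in Section \ref{sec-growth}.
Two facts on bilinear forms needed for the lower bound are postponed to Section \ref{sec-aux}.

\subsection{Notations and conventions}

We write $\ff=\ff_2$. Vector spaces are finite-dimensional and over $\ff$.

\noindent
Elements of $V^{\otimes d}$ are viewed as $d$-linear forms on $V^*$. The {\it rank} $\rk(T)$ of such a tensor is the least number of
terms $a_1\otimes\cdots\otimes a_d$ with sum $T$.

\noindent
$\Lambda^dV\subset V^{\otimes d}$ is the space of forms which vanish whenever two arguments coincide. Such forms are symmetric.
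The {\it decomposable} elements of $\Lambda^dV$ are
$$
u_1\wedge\cdots\wedge u_d:\ (x_1,\ldots,x_d)\mapsto\det(x_i(u_j)),\qquad u_j\in V.
$$
The {\it length} $\ell(T)$ of $T\in\Lambda^dV$ is the least number of decomposable elements with sum $T$.

\noindent
A monomial which misses one of the variables sums to zero over $\ff^k$. So, for a polynomial $P\in\ff[t_1,\ldots,t_k]$ of degree at most $k$,
\begin{equation}
\label{sum}
\sum_{t\in\ff^k}P(t)=\text{the coefficient of }t_1\cdots t_k\text{ in }P.
\end{equation}

\section{Quadratic forms and their moments}
\label{sec-moments}

Let $V=K_m^{\times}/K_m^{\times 2}\cong\ff^m$, written additively, with the basis $e_1,\ldots,e_m$ given by the variables of $K_m$.
By Springer's theorem, the Witt ring $W(K_m)$ is the group algebra $\ff[V]$; see \cite[Sect.~2]{PST}.
A diagonal form with square classes $v_1,\ldots,v_n$ corresponds to $[v_1]+\cdots+[v_n]$.
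The fundamental ideal $I$ corresponds to the augmentation ideal, and the Pfister form $\pf{u_1,\ldots,u_d}$ to $\prod_i(1+[u_i])$.

\begin{definition}
For $q\in I^d(K_m)$, the {\it symbol length} $\lambda_d(q)$ is the least number of $d$-fold Pfister forms whose sum is congruent to $q$ modulo
$I^{d+1}$. We denote by $s_d(n)$ the supremum of $\lambda_d(q)$ over all $m$ and all forms $q\in I^d(K_m)$ of dimension at most $n$.
\end{definition}

\begin{definition}
The $j$-th {\it moment} of $q=\sum_i[v_i]$ is $M_j(q)=\sum_iv_i^{\otimes j}\in V^{\otimes j}$.
\end{definition}

The following is a version of Berman's description of Reed--Muller codes \cite{Be}; cf. \cite[Sect.~3]{HOR}. We include the short proof.

\begin{proposition}
\label{moments}
An element $q\in\ff[V]$ lies in $I^d$ if and only if $M_j(q)=0$ for all $j<d$.
The map $M_d$ induces an isomorphism $I^d/I^{d+1}\to\Lambda^dV$ which sends $\pf{u_1,\ldots,u_d}$ to $u_1\wedge\cdots\wedge u_d$.
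In particular, $\lambda_d(q)=\ell(M_d(q))$.
\end{proposition}

\begin{proof}
The ideal $I^d$ is spanned by the elements $p=[a]\prod_{i=1}^d(1+[u_i])$. We have
$$
M_j(p)(x_1,\ldots,x_j)=\sum_{t\in\ff^d}\ \prod_{l=1}^jx_l(a+t_1u_1+\cdots+t_du_d).
$$
By (\ref{sum}), this is zero for $j<d$, and is equal to $\det(x_l(u_i))$ for $j=d$.
So $M_j$ vanishes on $I^d$ for $j<d$, and $M_d$ induces a map $I^d/I^{d+1}\to\Lambda^dV$ with the stated values.

Put $b_i=1+[e_i]$. Then $\ff[V]=\ff[b_1,\ldots,b_m]/(b_1^2,\ldots,b_m^2)$ and $I=(b_1,\ldots,b_m)$.
The products of $d$ distinct $b_i$'s form a basis of $I^d/I^{d+1}$, and $M_d$ takes it to the standard basis of $\Lambda^dV$.
Hence our map is an isomorphism for every $d$. In particular, $M_j(q)\neq 0$ for $q\in I^j\setminus I^{j+1}$, which gives the remaining implication.
\end{proof}

Our lower bound will be attained on the following forms.

\begin{example}
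\label{codes}
Let $n$ be even, and let $C\subset\ff^n$ be a {\it self-dual code}, that is, a subspace equal to its orthogonal complement for the product
$x\cdot y=\sum_ix_iy_i$. Identify $V=C^*$ with the square class group of $K_{n/2}$, and let $v_i\in V$ be the $i$-th coordinate function.
Let $q_C$ be the $n$-dimensional diagonal form with square classes $v_1,\ldots,v_n$. For $x,y\in C$,
$$
M_0(q_C)=n=0,\qquad M_1(q_C)(x)=x\cdot x=0,\qquad M_2(q_C)(x,y)=x\cdot y=0.
$$
Thus $q_C\in I^3$, and $\lambda_3(q_C)$ is the length of the alternating form
$$
T_C(x,y,z)=\sum_{i=1}^nx_iy_iz_i,\qquad x,y,z\in C.
$$
By \cite[Ch.~19, \S 6]{MS}, the number of self-dual codes in $\ff^n$ is
\begin{equation}
\label{mass}
\prod_{i=1}^{n/2-1}(2^i+1)\;\geq\;2^{n(n-2)/8}.
\end{equation}
\end{example}

\section{The growth of the symbol length}
\label{sec-growth}

\subsection{The bounds and their consequences}

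\begin{theorem}
\label{main}
Let $d\geq 3$.
\begin{itemize}
\item[$(1)$] $s_3(n)\geq n^{4/3}/41$ for all sufficiently large $n$.
\item[$(2)$] There is $c_d>0$ such that $s_d(n)\geq c_d\,n^{4/3}$ for all sufficiently large $n$.
\item[$(3)$] For all $n$,
$$
s_3(n)\leq\tfrac{1}{\sqrt2}\,n^{3/2},\qquad s_4(n)\leq\tfrac{3}{16}\,n^{7/3},\qquad s_d(n)\leq n^{\lfloor d/2\rfloor+1}.
$$
\end{itemize}
\end{theorem}

We will deduce $(1)$ from Corollary \ref{almost-all}, then $(2)$ from Proposition \ref{raise}, and $(3)$ from Corollary \ref{blocks-cor}.

By \cite[Thm.~1.2]{HOR}, for every $n\geq 128$ there are $m$ and a form in $I^3(K_m)$ of dimension at most $n$ whose Pfister number exceeds
$n^2/(576\log_2n)$. Comparing this with $(3)$, we see that the two invariants have different orders of growth.

\begin{corollary}
For every $n\geq 128$ there are $m$ and a form $q\in I^3(K_m)$ of dimension at most $n$ whose Pfister number exceeds
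$\dfrac{\sqrt{2n}}{576\log_2n}\,s_3(n)$.
\end{corollary}

Over a field where $6$ is invertible, skew-symmetrization shows that the length of an alternating $3$-tensor never exceeds its rank.
Over $\ff$ there is no linear bound at all.

\begin{corollary}
\label{ranks}
Let $a(r)$ be the largest length of an alternating $3$-tensor over $\ff$ of rank at most $r$. Then
$r^{4/3}/41\leq a(r)\leq\sqrt2\,r^{3/2}$ for all sufficiently large $r$.
\end{corollary}

\begin{proof}
Since $\rk(M_3(q))\leq\dim(q)$, we have $a(r)\geq s_3(r)$, and Theorem \ref{main}(1) applies.
Now let $T\in\Lambda^3V$ be a sum of $r$ product tensors, and let $U$ be the span of their first factors.
Then $T$ vanishes when its first argument lies in $U^{\perp}$. By symmetry, $T\in\Lambda^3U$.
Applying a projection $V\to U$, we see that $T$ has rank at most $r$ in $U^{\otimes 3}$.
As $\dim U\leq r$, the upper bound follows from Corollary \ref{blocks-cor} below.
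\end{proof}

\begin{remark}
In the dictionary of \cite{HOR}, the ideal $I^3(K_m)$ is the Reed--Muller code of order $m-3$ on $\ff^m$.
Theorem \ref{main}(1) provides words of weight at most $n$ in this code which need at least $n^{4/3}/41$ minimum weight words as summands,
even if an arbitrary word of the code of order $m-4$ may be added for free.
\end{remark}

\begin{question}
\label{exponent}
Is $s_3(n)$ of order $n^{3/2}$?
\end{question}

\subsection{The proof of the Main Theorem}

\subsubsection{The lower bound in degree three}

We bound the number of codes whose form has a short expression.

\begin{proposition}
\label{count}
Let $n\geq 4$ be even and $s\geq 0$. Put $N=n+3s$ and $k=\lceil 2\sqrt N\rceil$.
Then the number of self-dual codes $C\subset\ff^n$ with $\ell(T_C)\leq s$ is at most $2^{k(2N+n)}$.
\end{proposition}

\begin{proof}
Let $E=\ff^n\oplus(\ff^3)^s$, a space of dimension $N$. For $x\in E$, we write $\pi(x)=(x_1,\ldots,x_n)$ for its component in $\ff^n$, and
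$x^{(1)},\ldots,x^{(s)}\in\ff^3$ for the other components. Define a trilinear form on $E$ by
$$
\Phi(x,y,z)=\sum_{i=1}^nx_iy_iz_i+\sum_{j=1}^s\det\bigl(x^{(j)},y^{(j)},z^{(j)}\bigr).
$$
It depends only on $n$ and $s$. It is symmetric, since the characteristic is two.
When two arguments coincide the determinants vanish, and $x_i^2=x_i$. Therefore
\begin{equation}
\label{diagonal}
\Phi(x,x,z)=\pi(x)\cdot\pi(z).
\end{equation}
Fix a self-dual code $C$ with $\ell(T_C)\leq s$.

\begin{lem}
\label{lift}
There is a subspace $U\subset E$ such that $\Phi$ vanishes on $U\times U\times U$, and $\pi$ maps $U$ isomorphically onto $C$.
\end{lem}

\begin{proof}
Write $T_C=\sum_{j=1}^su_{j1}\wedge u_{j2}\wedge u_{j3}$ with $u_{jl}\in C^*$, allowing zero terms.
Let $U$ be the graph of the linear map $(u_{jl}):C\to(\ff^3)^s$.
Under the isomorphism $\pi:U\to C$, the restriction of $\Phi$ becomes $T_C+T_C=0$.
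\end{proof}

Each $z\in E$ defines a bilinear form $\beta_z=\Phi(-,-,z)$ on $U$. There are at most $2^N$ such forms.
By Statement \ref{general}, we can choose $x_1,\ldots,x_k,y_1,\ldots,y_k\in U$ so that every $\beta_z$ of rank at least $k$ is non-zero
on some pair $(x_a,y_b)$. (From here on, $x_a$ and $y_b$ denote vectors.) Put
$$
D=\{z\in E\mid\Phi(x_a,y_b,z)=0\text{ for all }1\leq a,b\leq k\}.
$$
Then $D$ is a subspace of $E$ containing $U$, and $\beta_z$ has rank less than $k$ for every $z\in D$.
The space $D$ may be much larger than $U$, but its projection to $\ff^n$ is close to $C$.

\begin{lem}
\label{container}
The code $C$ has codimension less than $k$ in $\pi(D)$.
\end{lem}

\begin{proof}
Suppose that $z_1,\ldots,z_k\in D$ have images which are linearly independent in $\ff^n/C$.
As $C=C^{\perp}$ and $\pi(U)=C$, the linear forms $c\mapsto\pi(c)\cdot\pi(z_i)$ on $U$ are linearly independent.
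So there are $c_1,\ldots,c_k\in U$ with $\pi(c_j)\cdot\pi(z_i)=\delta_{ij}$. For $t\in\ff^k$, put $z(t)=\sum_it_iz_i\in D$, and consider the matrix
$$
A(t)=\bigl(\Phi(c_j,c_l,z(t))\bigr)_{1\leq j,l\leq k}.
$$
It is symmetric, and its entries are linear in $t$. By (\ref{diagonal}), its diagonal is $(t_1,\ldots,t_k)$.
By Statement \ref{determinant}, the matrix $A(t)$ is invertible for some $t\in\ff^k$.
For this $t$, the form $\beta_{z(t)}$ has rank at least $k$. This contradicts $z(t)\in D$.
\end{proof}

We can now describe $C$ as follows. First give the $2k$ vectors $x_a,y_b\in E$, for which there are $2^{2kN}$ possibilities.
Since $\Phi$ does not depend on $C$, these vectors determine $D$, and hence $\pi(D)$.
By Lemma \ref{container}, the code $C$ is cut out of $\pi(D)$ by $k$ linear forms on $\ff^n$, some of which may be zero.
There are $2^{kn}$ possibilities for these. Proposition \ref{count} follows.
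\end{proof}

\begin{corollary}
\label{almost-all}
For sufficiently large even $n$, the proportion of self-dual codes $C\subset\ff^n$ with $\lambda_3(q_C)\leq n^{4/3}/40$ is at most $2^{-n^2/24}$.
\end{corollary}

\begin{proof}
Take $s=\lfloor n^{4/3}/40\rfloor$ in Proposition \ref{count}. Then $N=(3/40+o(1))\,n^{4/3}$, and
$$
k(2N+n)=(4+o(1))\,N^{3/2}=(\gamma+o(1))\,n^2,\qquad\text{where }\gamma=4\,(3/40)^{3/2}.
$$
We have $\gamma^2=27/4000<1/144$, so $\gamma<1/12$. It remains to divide by (\ref{mass}) and note that $1/8-1/12=1/24$.
\end{proof}

Thus $s_3(n)>n^{4/3}/40$ for large even $n$. As $s_3$ is non-decreasing, this proves Theorem \ref{main}(1).

\subsubsection{The lower bound in higher degrees}

Theorem \ref{main}(2) follows from $(1)$, the monotonicity of $s_d$, and the next inequality.

\begin{proposition}
\label{raise}
$s_{d+1}(2n)\geq s_d(n)$ for all $d\geq 1$ and all $n$.
\end{proposition}

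\begin{proof}
Let $q\in I^d(K_m)$, and let $V'=V\oplus\ff e$ be the square class group of $K_{m+1}$.
The form $q'=\pf{e}\otimes q$ lies in $I^{d+1}(K_{m+1})$ and has dimension $2\dim(q)$.
By Proposition \ref{moments}, $M_{d+1}(q')=e\wedge M_d(q)$.
Let $x$ be the linear form on $V'$ with kernel $V$. Substituting $x$ as the first argument turns $e\wedge M_d(q)$ into $M_d(q)$.

This substitution takes decomposable elements to decomposable ones. Indeed, $u_0\wedge\cdots\wedge u_d$ goes to zero if all $x(u_i)$ vanish.
Otherwise, after elementary operations on the $u_i$, we may assume that $x(u_0)=1$ and $u_1,\ldots,u_d\in V$,
and the result is $u_1\wedge\cdots\wedge u_d\in\Lambda^dV$. Hence $\lambda_d(q)\leq\lambda_{d+1}(q')$.
\end{proof}

\subsubsection{The upper bounds}

Here we only use that the moment $M_d(q)$ has small rank. Let $\mu_j(m)$ be the largest length of an element of $\Lambda^j\ff^m$.
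Clearly $\mu_1(m)\leq 1$, and the normal form of an alternating bilinear form gives $\mu_2(m)\leq m/2$.

\begin{proposition}
\label{blocks}
Let $d\geq 3$, $h=\lfloor d/2\rfloor$ and $\dim V=m$. Let $T\in\Lambda^dV$ have rank at most $r$. Then, for every integer $b\geq 1$,
$$
\ell(T)\;\leq\;\frac{r}{h!}\left(\frac mb\right)^{h}+\frac{m(b-1)}{2}\,\mu_{d-2}(m).
$$
\end{proposition}

\begin{proof}
We may assume $m\geq 1$. Choose a basis $e_1,\ldots,e_m$, and divide $\{1,\ldots,m\}$ into $L=\lceil m/b\rceil$ consecutive blocks of size at most $b$,
numbered in increasing order. For $a\in V$, let $a^B$ be its component in the block number $B$, and let $a(i)$ be its $i$-th coordinate.
Write $T=\sum_{\nu=1}^ra_{\nu 1}\otimes\cdots\otimes a_{\nu d}$. Since $T$ is alternating,
$$
T=\sum_{i_1<\cdots<i_d}T(e_{i_1}^*,\ldots,e_{i_d}^*)\,e_{i_1}\wedge\cdots\wedge e_{i_d},
\qquad T(e_{i_1}^*,\ldots,e_{i_d}^*)=\sum_{\nu}a_{\nu 1}(i_1)\cdots a_{\nu d}(i_d).
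$$
Split this sum as $T'+T''$, where $T'$ collects the terms whose indices lie in pairwise different blocks. Then
$$
T'=\sum_{\nu=1}^r\ \sum_{B_1<\cdots<B_d}a_{\nu 1}^{B_1}\wedge\cdots\wedge a_{\nu d}^{B_d}.
$$
Fix $\nu$ and the blocks $B_2,B_4,\ldots,B_{2h}$ in even positions. The blocks in odd positions then run independently over intervals.
By multilinearity, the sum over them is a single decomposable element. Since $B_2\geq 2$ and $L-1\leq m/b$, we get
$$
\ell(T')\leq r\binom{L-1}{h}\leq\frac{r}{h!}\left(\frac mb\right)^h.
$$

In each term of $T''$, select two indices $i<j$ lying in the same block. Grouping the terms by the selected pair, we obtain
$T''=\sum e_i\wedge e_j\wedge R_{ij}$ with $R_{ij}\in\Lambda^{d-2}V$.
There are at most $m(b-1)/2$ such pairs, and each summand has length at most $\mu_{d-2}(m)$.
\end{proof}

\begin{corollary}
\label{blocks-cor}
In the situation of Proposition \ref{blocks}, with $r\geq 1$, we have $\ell(T)\leq rm^h$. Moreover, $\ell(T)\leq m\sqrt{2r}$ if $d=3$, and
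$\ell(T)\leq\frac34\,m^2r^{1/3}$ if $d=4$.
\end{corollary}

\begin{proof}
Take $b=1$, $b=\lceil\sqrt{2r}\,\rceil$ and $b=\lceil r^{1/3}\rceil$, respectively.
For $d=3$, both terms of the bound are at most $m\sqrt{r/2}$.
For $d=4$, they are at most $m^2r^{1/3}/2$ and $m^2r^{1/3}/4$.
\end{proof}

Now let $q=[v_1]+\cdots+[v_n]\in I^d$ with $d\geq 3$. To bound $\ell(M_d(q))$ from above, we may replace $V$ by the span of the $v_i$.
Then $x\mapsto(x(v_1),\ldots,x(v_n))$ embeds $V^*$ into $\ff^n$. The image is orthogonal to itself, because $M_2(q)=0$.
Hence $\dim V\leq n/2$. Applying Corollary \ref{blocks-cor} to $T=M_d(q)$ with $r=n$ and $m\leq n/2$, we obtain Theorem \ref{main}(3).
This completes the proof of the theorem.

\section{Auxiliary results}
\label{sec-aux}

\subsection{Vectors in general position}

A short list of vectors can detect all the forms of large rank in an exponentially large family.

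\begin{statement}
\label{general}
Let $N\geq 4$ and $k=\lceil 2\sqrt N\rceil$. Let $\mathcal B$ be a set of at most $2^N$ bilinear forms on a vector space $U$.
Then there are $x_1,\ldots,x_k,y_1,\ldots,y_k\in U$ such that every $\beta\in\mathcal B$ of rank at least $k$ satisfies
$\beta(x_a,y_b)\neq 0$ for some $a$ and $b$.
\end{statement}

\begin{proof}
Choose the $2k$ vectors independently and uniformly at random. Fix $\beta$ of rank $\rho\geq k$.
The linear forms $f_a=\beta(x_a,-)$ are independent random elements, uniformly distributed in a space of dimension $\rho$.
If their span has dimension $j$, then there are $j$ of them whose span contains the other $k-j$. So this event has probability at most
$$
\binom kj\,2^{-(\rho-j)(k-j)}\leq\binom kj\,2^{-(k-j)^2}.
$$
For fixed $x_a$ with a span of dimension $j$, the probability that all $f_a$ vanish on all $y_b$ is $2^{-kj}$.
Since $(k-j)^2+kj\geq 3k^2/4$, the probability that $\beta(x_a,y_b)=0$ for all $a,b$ is at most
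$$
\sum_{j=0}^k\binom kj\,2^{-3k^2/4}=2^{k-3k^2/4}\leq 2^{-k^2/2}\leq 2^{-2N}.
$$
Here we used $k\geq 4$. Summing over $\mathcal B$, we see that the choice fails with probability at most $2^{-N}<1$.
\end{proof}

\subsection{Symmetric matrices with a generic diagonal}

\begin{statement}
\label{determinant}
Let $A(t)$ be a symmetric $k\times k$ matrix whose entries are linear forms in $t_1,\ldots,t_k$ over $\ff$, with $A_{jj}(t)=t_j$ for all $j$.
Then $A(t)$ is invertible for some $t\in\ff^k$.
\end{statement}

\begin{proof}
We have $\det A(t)=\sum_{\sigma\in S_k}\prod_jA_{j\sigma(j)}(t)$.
By symmetry, $\sigma$ and $\sigma^{-1}$ contribute equal terms, so only the permutations with $\sigma^2=1$ remain.
A transposition $(j\,l)$ in such a permutation contributes the factor $A_{jl}(t)^2$, which takes the same values on $\ff^k$ as $A_{jl}(t)$.
So, if $\sigma\neq 1$, its term agrees on $\ff^k$ with a polynomial of degree less than $k$.
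The term of $\sigma=1$ is $t_1\cdots t_k$. By (\ref{sum}),
$$
\sum_{t\in\ff^k}\det A(t)=1,
$$
and one of the determinants is non-zero.
\end{proof}

\begin{remark}
The analogue of Statement \ref{determinant} fails in every other characteristic when $k\geq 3$:
the symmetric matrix with entries $(t_j+t_l)/2$ has diagonal $(t_1,\ldots,t_k)$ and rank at most two.
\end{remark}

\end{document}
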